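\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\play}{\mathsf{play}}
\newcommand{\Exp}{\mathbb{E}}
\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus

\title[Partitioning segment graphs into overlap game graphs]{Partitioning triangle-free segment graphs into overlap game graphs requires $\Omega(\log\log n)$ parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krawczyk, Pawlik and Walczak colored triangle-free rectangle overlap graphs with $O(\log\log n)$ colors by splitting them into a bounded number of overlap game graphs, and they asked whether triangle-free segment intersection graphs can be split in the same way.
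We answer this in the negative.
There are triangle-free intersection graphs of $n$ segments, and even of $n$ L-shapes, in which every induced overlap game graph has $O(n/\log\log n)$ vertices.
For L-shapes, this is best possible.
The same bound holds for induced overlap graphs of rectangles, of subtrees, and of any sets whose intersection graph excludes a fixed induced complete bipartite graph.
For string graphs with clique number at most $\omega$, the bound improves to $O_\omega(n/(\log\log n)^{\omega-1})$.
The construction replaces each vertex in a randomized on-line strategy by a bundle of parallel curves, only part of which is shown to the later curves.
The parts that are not shown force every overlap representation to yield an on-line coloring with a bounded number of colors.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{chromatic number} of a graph is the least number of independent sets that cover its vertices, and the \emph{clique number} is the largest number of pairwise adjacent vertices.
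A finite family of sets defines two graphs on its members.
In the \emph{intersection graph}, two members are adjacent when they have a common element.
In the \emph{overlap graph}, they are adjacent when they \emph{overlap}, that is, they have a common element and are not nested.
Intersection graphs of curves in the plane, of line segments, and of L-shapes are called \emph{string graphs}, \emph{segment graphs}, and \emph{L-graphs}, respectively.
Here an \emph{L-shape} consists of a horizontal segment and a vertical segment going up from its left endpoint.
Middendorf and Pfeiffer \cite{MP92} proved that every L-graph is a segment graph.

Pawlik et al.\ \cite{PKK+13,PKK+14} found triangle-free L-graphs and segment graphs with $n$ vertices and chromatic number $\Theta(\log\log n)$.
The same graphs had been used by Burling \cite{Bur65} for boxes in $\mathbb{R}^3$.
Walczak \cite{Wal15} added weights to them and obtained triangle-free segment graphs with no independent set larger than $O(n/\log\log n)$.
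Krawczyk and Walczak \cite{KW17} constructed string graphs with clique number $\omega$ and chromatic number $\Theta_\omega((\log\log n)^{\omega-1})$.
Divide-and-conquer arguments give the much larger upper bounds of $O(\log n)$ for triangle-free segment graphs \cite{McG00} and $(\log n)^{O(\log\omega)}$ for string graphs \cite{FP14}.

The first double-logarithmic upper bound is due to Krawczyk, Pawlik and Walczak \cite{KPW15}.
They partition the vertices of any triangle-free overlap graph of axis-parallel rectangles into a bounded number of sets that induce \emph{overlap game graphs}.
These graphs, defined in Section \ref{sec:overview}, record strategies in an on-line coloring game on intervals, and the triangle-free ones are $O(\log\log n)$-colorable.
The method was extended in \cite{KW17} to larger clique numbers and to overlap graphs of subtrees of a tree.
Problem 1 in \cite{KPW15} asks whether a bounded decomposition into overlap game graphs exists for all triangle-free segment graphs.
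In \cite{KW17}, reducing segment and string graphs to graphs of a suitable on-line game is singled out as the main challenge for the method.

Two later results support a positive answer.
Walczak \cite{Wal20} proved that triangle-free L-graphs are $O(\log\log n)$-colorable, by a sequence of transformations ending in overlap game graphs.
Abrishami et al.\ \cite{ABD+26} proved that every string graph with bounded clique number and sufficiently large chromatic number contains any given Burling graph as an induced subgraph.
Nevertheless, the answer is negative, already for L-graphs.

\begin{theorem}
\label{thm:segments}
For every large enough\/ $n$, there is a triangle-free L-graph (and so a segment graph) on\/ $n$ vertices in which every induced overlap game graph, subtree overlap graph, or rectangle overlap graph has\/ $O(n/\log\log n)$ vertices.
In particular, every partition of its vertices into sets inducing such graphs has\/ $\Omega(\log\log n)$ parts.
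\end{theorem}

An edgeless graph is an overlap game graph, so by \cite{Wal20} both bounds are optimal for L-graphs.
Thus, in the worst case, overlap game graphs cover a triangle-free L-graph no better than independent sets do, up to a constant factor.

Our proof uses only one property of the representing sets.
Call a family of non-empty sets \emph{$t$-thin} if its intersection graph has no induced $K_{t,t}$, and call its overlap graph a \emph{$t$-thin overlap graph}.
The ground set is arbitrary, and repeated members are allowed.
We derive Theorem \ref{thm:segments} from the following.

\begin{theorem}
\label{thm:strings}
For every\/ $\omega\geq 2$ and every large enough\/ $n$, there is a string graph on\/ $n$ vertices with clique number at most\/ $\omega$ in which, for every\/ $t\geq 2$, every induced\/ $t$-thin overlap graph has
\[O_\omega\bigl(tn/(\log\log n)^{\omega-1}\bigr)\]
vertices.
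For\/ $\omega=2$, the graph can be taken to be an L-graph.
\end{theorem}

The constructions in \cite{KW17,PKK+13,PKK+14} cannot serve this purpose, since they are subtree overlap graphs themselves.
We do build on them.
The recursion that we use is the one of Krawczyk and Walczak \cite{KW17}, which extends the on-line strategy for forests \cite{Bea76,PKK+13}, and the weights are a probabilistic form of those of Walczak \cite{Wal15}.
The new ingredients are the partly hidden bundles of Section \ref{sec:strategy} and the coloring argument of Section \ref{sec:coloring}.

These theorems concern structure only.
They give no new bound on the chromatic number of segment or string graphs, and they do not decide Problem 2 of \cite{KPW15}, which we recall in Section \ref{sec:problems}.

\section{Overview}
\label{sec:overview}

Let $F$ be a rooted forest, and write $x\prec y$ when $x$ is a proper ancestor of $y$.
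Suppose that every vertex $x$ of $F$ is assigned a closed interval $\mu(x)\subseteq\mathbb{R}$, with left endpoint $\ell(x)$.
A graph on the vertices of $F$ is an \emph{overlap game graph} if
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} $x\prec y$ implies $\ell(x)<\ell(y)$;
\item\label{G2} its edges are the pairs $x\prec y$ for which $\mu(x)$ and $\mu(y)$ overlap.
\end{enumerate}
The definition in \cite{KPW15} has a third condition.
We omit it, which enlarges the class and so only strengthens Theorem \ref{thm:segments}.
All rectangles are closed and axis-parallel.

\begin{lemma}
\label{lem:thin}
Overlap game graphs and subtree overlap graphs are\/ $2$-thin overlap graphs.
The vertices of a rectangle overlap graph with clique number\/ $\omega$ can be partitioned into\/ $\omega$ sets inducing\/ $9$-thin overlap graphs.
\end{lemma}

The easy proof is given in Section \ref{sec:thin}.
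Theorem \ref{thm:segments} follows from this lemma and the case $\omega=2$ of Theorem \ref{thm:strings}.

For integers $\omega\geq 2$ and $k\geq 1$, let
\[W=(1+k/2)^{\omega-1}.\]
In Section \ref{sec:strategy}, we define a graph $G_{\omega,k}$.
It has the following three properties, proved in Sections \ref{sec:strategy}, \ref{sec:coloring} and \ref{sec:curves}, respectively.

\begin{lemma}
\label{lem:size}
The graph\/ $G_{\omega,k}$ has clique number at most\/ $\omega$.
Its number of vertices\/ $N_k$ satisfies\/ $\log\log N_k=\Theta_\omega(k)$.
\end{lemma}

\begin{lemma}
\label{lem:ratio}
If a set\/ $X$ of vertices of\/ $G_{\omega,k}$ induces a\/ $t$-thin overlap graph, then\/ $|X|\leq(t+2\omega^2)N_k/W$.
\end{lemma}

\begin{lemma}
\label{lem:curves}
The graph\/ $G_{\omega,k}$ is a string graph, and\/ $G_{2,k}$ is an L-graph.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:strings}]
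Let $k$ be greatest with $N_k\leq\sqrt n$.
By Lemma \ref{lem:size}, $k=\Theta_\omega(\log\log n)$.
Take $\lfloor n/N_k\rfloor$ disjoint copies of $G_{\omega,k}$, and add fewer than $\sqrt n$ isolated vertices to reach $n$ vertices.
By Lemmas \ref{lem:size} and \ref{lem:curves}, this graph has the required clique number and representation.
Induced subgraphs of $t$-thin overlap graphs are again such graphs.
Hence Lemma \ref{lem:ratio}, applied in each copy, bounds the size of an induced $t$-thin overlap graph by $(t+2\omega^2)n/W+\sqrt n$.
\end{proof}

Here is the idea behind Lemma \ref{lem:ratio}.
The graph is built by a random on-line process whose rounds introduce independent sets, called bundles.
After a bundle is introduced, a random initial or final part of it stays visible, and the rest is hidden from all later bundles.
In an overlap representation, the sets of one bundle are pairwise nested or disjoint.
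If $X$ takes a substantial part of the bundle, then with substantial probability either many visible sets are disjoint or a visible set lies inside a hidden one.
Thinness forbids two adjacent bundles of the first kind.
For a bundle of the second kind, the hidden set contains all later neighbors of the visible one, and this restricts the edges enough for a bounded on-line coloring.
On the other hand, every independent set chosen on-line carries at most a $1/W$ fraction of the expected weight.

\section{A random strategy with bundles}
\label{sec:strategy}

Fix $\omega\geq 2$ and $k\geq 1$, and let $m=(k+1)^{\omega-1}$.
Note that $m\geq 2$ and $m\geq W$.
A \emph{view} is one of the $2m-2$ sets
\[\{1,\ldots,i\}\quad\text{and}\quad\{i+1,\ldots,m\},\qquad 1\leq i\leq m-1.\]

The following randomized procedure $\play(r,j,P,\lambda)$ creates objects called \emph{bundles} and returns a set of them.
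Its parameters are integers $1\leq r\leq\omega$ and $0\leq j\leq k$, a set $P$ of bundles created earlier, and a number $\lambda>0$.
\begin{itemize}
\item If $r=1$, create one bundle $B$, and set $P(B)=P$ and $\lambda(B)=\lambda$.
Then draw a view uniformly at random, call it the \emph{view of $B$}, and return $\{B\}$.
\item If $r\geq 2$ and $j=0$, return $\play(r-1,k,P,\lambda)$.
\item If $r\geq 2$ and $j\geq 1$, run $\play(r,j-1,P,\lambda/2)$ twice, obtaining first $S_1$ and then $S_2$.
Toss a fair coin.
On heads, return $S_1\cup S_2$.
On tails, make a \emph{third subcall} $\play(r-1,k,P\cup S_2,\lambda)$, obtaining $S_3$, and return $S_1\cup S_3$.
\end{itemize}
When a coin shows tails, we say that the set $S_2$ of that call becomes a \emph{block}.
All draws and tosses are independent.

A \emph{scenario} is the full sequence of random outcomes in a run of $\play(\omega,k,\emptyset,1)$.
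We identify a bundle with its \emph{history}, the sequence of outcomes preceding its creation.
Thus two scenarios share the bundles created before they diverge.
Different bundles of one scenario have different histories, because every creation is followed by a draw.
The history of $B$ determines $P(B)$, the \emph{weight} $\lambda(B)$, and the views of all bundles created before $B$.
Let $p(B)$ be the probability that $B$ is created.

We write $B\to A$ when $A\in P(B)$.
A set of bundles is \emph{independent} if it contains no $A$ and $B$ with $B\to A$.

\begin{lemma}
\label{lem:blocks}
The following holds in every scenario.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{item:returned} A call returns exactly those bundles created during the call that belong to no block formed during the call.
The returned set is independent.
\item\label{item:blocks} The blocks are independent and pairwise disjoint, and every set\/ $P(B)$ is a union of at most\/ $\omega-1$ blocks.
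\end{enumerate}
\end{lemma}

\begin{proof}
The first part of \ref{item:returned} is immediate by induction.
For the second, note that a bundle created during a call with parameter $P$ has arrows only to $P$ and to bundles created earlier in that call.
The parameters $P$ and $P\cup S_2$ of the second and third subcalls are disjoint from $S_1$.
Hence no arrow joins $S_1$ with $S_2$ or $S_3$, and the claim follows by induction.

A block is the set returned by a second subcall.
By \ref{item:returned}, it is independent and disjoint from the blocks formed during that subcall.
The blocks formed still earlier consist of bundles created before that subcall.
Finally, the parameter $P$ changes only on passing to a third subcall, where it gains one block while $r$ drops by one.
This proves \ref{item:blocks}.
\end{proof}

Let $\lambda\cdot W(r,j)$ be the expected total weight of the bundles created by $\play(r,j,P,\lambda)$, and let $D(r,j)$ be their largest possible number.
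We have $W(1,j)=D(1,j)=1$, and for $r\geq 2$ and $j\geq 1$,
\begin{align*}
W(r,0)&=W(r-1,k), & W(r,j)&=W(r,j-1)+\tfrac12W(r-1,k),\\
D(r,0)&=D(r-1,k), & D(r,j)&=2D(r,j-1)+D(r-1,k).
\end{align*}
So $W(r,k)=(1+k/2)W(r-1,k)$ and $D(r,k)=(2^{k+1}-1)D(r-1,k)$.
Summing over all bundles of all scenarios, we get
\begin{equation}
\label{eq:total}
\sum_Bp(B)\lambda(B)=W.
\end{equation}
Moreover, a scenario creates at most $D=2^{(k+1)(\omega-1)}$ bundles.
It has fewer coin tosses than bundles, since every call that tosses a coin has at least two subcalls.
Hence $p(B)=2^{-a}(2m-2)^{-b}$ and $\lambda(B)=2^{-c}$ for some integers $a,b,c$ between $0$ and $D$.
With $M=(8m-8)^D$, the number
\[q(B)=Mp(B)\lambda(B)\]
is therefore a positive integer.

We can now define $G_{\omega,k}$.
Every bundle $B$ contributes $m$ disjoint \emph{groups} $B^1,\ldots,B^m$ of $q(B)$ vertices each.
Whenever $B\to A$, we join all vertices of $B$ to all vertices of the groups $A^i$ such that $i$ belongs to the view of $A$ recorded in the history of $B$.
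There are no other edges.

In a given scenario, a vertex of $A^i$ is \emph{visible} if $i$ belongs to the view of $A$, and \emph{hidden} otherwise.
Thus, if $A$ is created before $B$ in the scenario, then
\begin{equation}
\label{eq:edges}
\text{a vertex $u$ of $A$ is adjacent to a vertex of $B$}\iff\text{$B\to A$ and $u$ is visible}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:size}]
A clique has at most one vertex in each bundle.
Among the bundles that it meets, let $B$ have the longest history.
The others lie in $P(B)$, so by Lemma \ref{lem:blocks} \ref{item:blocks} there are at most $\omega-1$ of them.
By \eqref{eq:total}, we have $N_k=\sum_Bmq(B)=mMW$.
Hence $2^D\leq N_k\leq(8m)^{D+2}$, which gives $\log\log N_k=\Theta_\omega(k)$.
\end{proof}

A \emph{marking} is a set of pairs $(B,V)$, where $B$ is a bundle and $V$ is a view.
In a scenario, $B$ is \emph{marked} if the pair formed by $B$ and its view belongs to the marking.
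In other words, a marking is an on-line rule that accepts or rejects each bundle right after its view is drawn.
A marking is \emph{independent} if the marked bundles form an independent set in every scenario.
The next lemma adapts the weight argument of \cite{Wal15}.

\begin{lemma}
\label{lem:marking}
For every independent marking, the expected total weight of the marked bundles is at most\/ $1$.
\end{lemma}

\begin{proof}
We prove the following for every call $\play(r,j,P,\lambda)$, conditioned on any outcomes preceding it.
The expected weight of the marked bundles created during the call is at most $\lambda$ times the probability that the returned set contains a marked bundle.
The lemma is the case of the initial call.

We use induction on $(r,j)$.
For $r=1$, the two quantities are equal, and for $j=0$, there is nothing to prove.
Let $r\geq 2$ and $j\geq 1$.
For $i\in\{1,2\}$, let $h_i=1$ if $S_i$ contains a marked bundle, and $h_i=0$ otherwise.
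Let $g$ be the probability that $S_3$ contains a marked bundle, given the outcomes before the coin toss and given that the coin shows tails.
All of $h_1$, $h_2$ and $g$ are determined by the outcomes before the toss.

By the induction hypothesis for the three subcalls, the expected marked weight is at most
\[\tfrac{\lambda}{2}\,\Exp[h_1+h_2+g].\]
The probability that the returned set contains a marked bundle is
\[\tfrac12\,\Exp\bigl[\max(h_1,h_2)+h_1+(1-h_1)g\bigr].\]
We compare the expressions in brackets.
If $h_1=0$, they are equal.
If $h_1=1$, the second one is $2$, so we need $h_2+g\leq 1$.
This holds because every bundle in $S_3$ has an arrow to every bundle in $S_2$, so that $h_2=1$ forces $g=0$.
\end{proof}

\section{Coloring the bundles of an overlap graph}
\label{sec:coloring}

Throughout this section, $X$ is a set of vertices of $G_{\omega,k}$ that induces a $t$-thin overlap graph, and a $t$-thin representation of this graph is fixed.
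For a bundle $B$, let $I(B)$ be the set of indices $i$ with $B^i\cap X\neq\emptyset$.
For each $i\in I(B)$, choose one vertex of $B^i\cap X$, and let $\sigma_i(B)$ be the set representing it.
There are no edges inside $B$, so any two of the sets $\sigma_i(B)$ are nested or disjoint.

We say that a view $V$ is
\begin{itemize}
\item \emph{wide} for $B$ if there are $t$ indices $i\in V\cap I(B)$ whose sets $\sigma_i(B)$ are pairwise disjoint;
\item \emph{covered} for $B$ if $\sigma_i(B)\subseteq\sigma_{i'}(B)$ for some $i\in V\cap I(B)$ and $i'\in I(B)\setminus V$.
\end{itemize}
Let $\gamma(B)$ be the number of views that are wide or covered for $B$.

\begin{lemma}
\label{lem:views}
Every bundle\/ $B$ satisfies\/ $|I(B)|\leq\gamma(B)+t$.
\end{lemma}

\begin{proof}
Assume $I(B)\neq\emptyset$.
For each $i\in I(B)$ except the largest, consider the two views $\{1,\ldots,i\}$ and $\{i+1,\ldots,m\}$.
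Call $i$ \emph{idle} if neither of them is wide or covered.
It suffices to show that at most $t-1$ indices are idle, as then $\gamma(B)\geq|I(B)|-1-(t-1)$.

If $i$ is idle, then $\sigma_i(B)$ is nested with no set $\sigma_{i'}(B)$ with $i'>i$, so it is disjoint from all of them.
Hence idle indices $i_1<\cdots<i_t$ would have pairwise disjoint sets.
The view $\{1,\ldots,i_t\}$ would then be wide, although $i_t$ is idle.
\end{proof}

For the next three lemmas, fix a scenario.
We call a bundle \emph{wide} or \emph{covered} according to its view in this scenario.

\begin{lemma}
\label{lem:wide}
The wide bundles form an independent set.
\end{lemma}

\begin{proof}
Suppose that $A$ and $B$ are wide and $B\to A$.
Each of them has $t$ visible vertices in $X$ represented by pairwise disjoint sets.
By \eqref{eq:edges}, each of these sets from $A$ overlaps each of these sets from $B$.
This is an induced $K_{t,t}$ in the intersection graph of the representation, a contradiction.
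\end{proof}

For each covered bundle $B$, fix sets $\alpha(B)\subseteq\beta(B)$ such that $\alpha(B)$ represents a visible vertex of $B$ and $\beta(B)$ represents a hidden one.
Let $P^*(B)$ be the set of covered bundles in $P(B)$.

\begin{lemma}
\label{lem:chain}
Let\/ $B$ be a covered bundle, and let\/ $A,A'\in P^*(B)$ belong to the same block.
Then one of the sets\/ $P^*(A)$ and\/ $P^*(A')$ contains the other.
\end{lemma}

\begin{proof}
Assume $A\neq A'$.
By \eqref{eq:edges}, the set $\beta(B)$ overlaps $\alpha(A)$ and does not overlap $\beta(A)$.
It meets $\beta(A)$, because it meets $\alpha(A)$.
It does not contain $\beta(A)$, because it does not contain $\alpha(A)$.
Hence $\beta(B)\subseteq\beta(A)$, and likewise $\beta(B)\subseteq\beta(A')$.

Blocks are independent, so no set of $A$ overlaps a set of $A'$.
In particular, $\beta(A)$ and $\beta(A')$ are nested, and by symmetry we may assume $\beta(A)\subseteq\beta(A')$.
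The set $\alpha(A')$ overlaps the subset $\beta(B)$ of $\beta(A)$, so it meets $\beta(A)$ and does not contain $\beta(A)$.
Since it does not overlap $\beta(A)$, we obtain
\begin{equation}
\label{eq:sandwich}
\alpha(A')\subseteq\beta(A)\subseteq\beta(A').
\end{equation}

Now let $C\in P^*(A')$.
Note that $C\neq A$, since $A\notin P(A')$.
By \eqref{eq:edges}, the set $\alpha(C)$ overlaps both $\alpha(A')$ and $\beta(A')$.
It meets $\alpha(A')$, does not contain $\alpha(A')$, and is not contained in $\beta(A')$.
By \eqref{eq:sandwich}, it therefore overlaps $\beta(A)$.
The vertex represented by $\beta(A)$ is hidden, so it has no neighbor in a bundle created after $A$ in this scenario.
Hence $C$ is created before $A$, and $A\to C$.
This shows $P^*(A')\subseteq P^*(A)$.
\end{proof}

Color the covered bundles in the order of their creation by \emph{First-fit}: each covered bundle $B$ receives the smallest positive integer that does not occur on $P^*(B)$.
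Every color class is independent.

\begin{lemma}
\label{lem:first-fit}
First-fit uses at most\/ $\omega(\omega-1)+1$ colors on the covered bundles.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:blocks} \ref{item:blocks}, the sets of covered bundles in different blocks are disjoint, and every $P^*(A)$ is a union of at most $\omega-1$ of them.
So a chain of distinct sets of the form $P^*(A)$ has at most $\omega$ members.

Let $B$ be covered, and let $S$ be one of the at most $\omega-1$ blocks that make up $P(B)$.
By Lemma \ref{lem:chain}, the sets $P^*(A)$ for covered $A\in S$ form a chain.
The color of $A$ is determined by $P^*(A)$, so at most $\omega$ colors occur on $S$.
Hence at most $\omega(\omega-1)$ colors occur on $P^*(B)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ratio}]
The history and the view of a bundle determine whether it is wide, whether it is covered, and which color First-fit gives it.
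So the wide bundles define one marking, and each color defines another.
By Lemmas \ref{lem:wide} and \ref{lem:first-fit}, these markings are independent, and there are at most $\omega(\omega-1)+2\leq\omega^2$ of them.
By Lemma \ref{lem:marking}, the expected total weight of the bundles that are wide or covered satisfies
\[\sum_Bp(B)\lambda(B)\frac{\gamma(B)}{2m-2}\leq\omega^2.\]
Together with Lemma \ref{lem:views} and \eqref{eq:total}, this gives
\[|X|\leq\sum_Bq(B)|I(B)|\leq M\sum_Bp(B)\lambda(B)\bigl(t+\gamma(B)\bigr)\leq M(tW+2m\omega^2).\]
Since $W\leq m$ and $N_k=mMW$, the right-hand side is at most $(t+2\omega^2)N_k/W$.
\end{proof}

\section{Representation by curves}
\label{sec:curves}

\begin{proof}[Proof of Lemma \ref{lem:curves}]
We follow the procedure along all scenarios, drawing the curves of each bundle when it is created.
At all times, two curves drawn so far intersect if and only if they are adjacent in $G_{\omega,k}$.

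Consider a moment of a run.
A bundle already created is \emph{live} if it belongs to no block formed so far.
It is \emph{pending} if it belongs to a block whose third subcall is still running.
The pending bundles thus form the parameter $P$ of the innermost running call.
By Lemma \ref{lem:blocks} \ref{item:returned}, when a coin is tossed, $S_2$ consists of the $|S_2|$ most recently created live bundles.

To every partial run, we assign an open axis-parallel rectangle $Q$, its \emph{window}.
Everything that we draw or redraw for continuations of this run lies inside $Q$, and different outcomes of the next random choice receive disjoint windows inside $Q$.
So different branches do not interfere.
We maintain the following conditions, which hold at the start for any $Q$.
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item\label{W1} Every curve that meets $Q$ does so in one horizontal segment spanning the width of $Q$, and these segments have distinct heights.
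We call these curves \emph{walls}.
\item\label{W2} The lowest walls are exactly the visible curves of the live bundles, with older bundles below newer ones.
We call them \emph{lower walls}.
\item\label{W3} The remaining walls include all visible curves of the pending bundles, called \emph{pending walls}.
Every other one is called \emph{obsolete}, and it is adjacent in $G_{\omega,k}$ to all pending walls above it.
\end{enumerate}
There are three kinds of events to handle.

\emph{A coin is tossed.}
Split $Q$ by a vertical line into two windows, one for each outcome.
On heads, nothing else changes.
On tails, the bundles of $S_2$ become pending.
Their visible curves were the topmost lower walls, so no obsolete wall lies below them, and \ref{W1}--\ref{W3} still hold.

\emph{A third subcall ends.}
The bundles of its block $S_2$ stop being pending, and their visible curves become obsolete.
The bundles that remain pending form the parameter $P$ of the call that tossed the coin.
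Every $A\in S_2$ was created during that call, so $P\subseteq P(A)$.
Hence the new obsolete walls are adjacent to all remaining pending walls, as \ref{W3} requires.

\emph{A bundle $B$ is created and its view is drawn.}
We first remove the obsolete walls from the window.
Suppose an obsolete wall lies immediately below a pending wall.
Within a horizontal band of $Q$ meeting no other wall, redraw these two so that they cross, run horizontally at exchanged heights, and cross back.
Then narrow $Q$ to a vertical strip in which they are horizontal and exchanged.
By \ref{W3}, the two curves are adjacent, so this \emph{exchange} preserves the intersection graph.
After finitely many exchanges, the obsolete walls lie above all other walls, and we lower the top side of $Q$ to exclude them.

The walls above the lower walls are now exactly the visible curves of the bundles in $P(B)$.
Let $q=q(B)$ and $s=mq$.
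Within the ranges of $Q$, choose coordinates
\[x_1<\cdots<x_s<x'_1<\cdots<x'_s\qquad\text{and}\qquad y_1<\cdots<y_s<y^*,\]
where $y_1,\ldots,y_s$ lie above the lower walls and below the pending walls, and $y^*$ lies above all walls.
For $1\leq a\leq s$, draw the L-shape with corner $(x_a,y_a)$, right endpoint $(x'_a,y_a)$ and top endpoint $(x_a,y^*)$.
The group $B^i$ is represented by the L-shapes with $(i-1)q<a\leq iq$.
These L-shapes are pairwise disjoint, and among the earlier curves each of them meets exactly the pending walls.
See Figure \ref{fig:bundle}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=0.95,yscale=0.55]
  \foreach \a/\b in {2.4/3.6, 4.0/5.2, 6.0/7.2, 8.0/9.2}
    \fill[black!10] (\a,0) rectangle (\b,6.4);
  \draw[dotted] (0,0) rectangle (10,6.4);
  \foreach \y in {0.6,1.2,5.0,5.6} \draw[black!55] (0,\y)--(10,\y);
  \draw[thick] (0.8,6.1)--(0.8,2.3)--(5.6,2.3);
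  \draw[thick] (1.3,6.1)--(1.3,3.1)--(7.6,3.1);
  \draw[thick] (1.8,6.1)--(1.8,3.9)--(9.6,3.9);
  \node[below] at (3.0,0) {$\{1\}$};
  \node[below] at (4.6,0) {$\{1,2\}$};
  \node[below] at (6.6,0) {$\{2,3\}$};
  \node[below] at (8.6,0) {$\{3\}$};
  \node[right] at (10,0.9) {lower walls};
  \node[right] at (10,5.3) {pending walls};
\end{tikzpicture}
\caption{A bundle with $m=3$ and $q=1$, and the windows of its four views}
\label{fig:bundle}
\end{figure}

It remains to choose a window for every view.
To the view $\{i+1,\ldots,m\}$, assign the part of $Q$ with $x'_{iq}<x<x'_{iq+1}$.
The curves of $B$ that meet it are exactly the visible ones, and they become the topmost lower walls.
To the $m-1$ views $\{1,\ldots,i\}$, assign disjoint vertical strips of $Q$ between $x_s$ and $x'_1$.
In such a strip, all curves of $B$ are walls, and the visible ones lie below the hidden ones.
The visible ones become the topmost lower walls.
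The hidden ones become obsolete, which \ref{W3} permits, since they are adjacent to all pending walls.
In both cases, \ref{W1}--\ref{W3} hold.

This completes the representation of $G_{\omega,k}$ by curves.
Finally, let $\omega=2$.
Then no bundle is pending just before a coin is tossed, and a third subcall consists of creating a single bundle.
So whenever a bundle is created, either there are no pending walls, or they have just been formed from the topmost lower walls and lie below all obsolete walls.
Hence no exchange takes place, and all curves remain L-shapes.
\end{proof}

\section{Thin representations}
\label{sec:thin}

\begin{proof}[Proof of Lemma \ref{lem:thin}]
In a tree, a subtree meeting two disjoint subtrees contains the shortest path between them.
Any two such subtrees therefore intersect, so every family of subtrees is $2$-thin.

Overlap game graphs are known to be subtree overlap graphs \cite{KW17}, but a direct argument is just as short.
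Represent a vertex $x$ by
\[\sigma(x)=\{v\colon v=x\text{ or }x\prec v\}\times\mu(x).\]
If $x$ and $y$ are incomparable, then $\sigma(x)$ and $\sigma(y)$ are disjoint.
If $x\prec y$, then $\sigma(x)\not\subseteq\sigma(y)$, and $\mu(x)\not\subseteq\mu(y)$ by \ref{G1}.
Moreover, $\sigma(y)$ meets $\sigma(x)$, or is contained in it, exactly when $\mu(y)$ meets $\mu(x)$, or is contained in it, respectively.
By \ref{G2}, $\sigma$ is thus an overlap representation.
Suppose its intersection graph has an induced $4$-cycle, and let $y$ be a vertex of this cycle with greatest $\ell(y)$.
By \ref{G1}, both neighbors of $y$ on the cycle are its ancestors.
Their intervals start before $\ell(y)$ and meet $\mu(y)$, so their sets share the point $(y,\ell(y))$.
This contradiction shows that $\sigma$ is $2$-thin.

For rectangles, we use the partial order from \cite{AG60,KPW15}.
Let $I\times J<I'\times J'$ if $I$ lies in the interior of $I'$ and $J'$ lies in the interior of $J$.
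Comparable rectangles overlap, so chains have at most $\omega$ members, and the family splits into $\omega$ antichains.
If two incomparable rectangles intersect, then one of them contains a corner of the other.
In an induced $K_{t,t}$ of the intersection graph of an antichain, each of the $8t$ corners lies in at most one rectangle of the opposite side.
Hence $t^2\leq 8t$, and every antichain is $9$-thin.
\end{proof}

\section{Problems}
\label{sec:problems}

The graphs $G_{\omega,k}$ are easy to color.
For a bundle $B$ and $2\leq r\leq\omega$, let $j_r(B)$ be the second parameter of the innermost call with first parameter $r$ during which $B$ is created.
If $B\to A$, then $j_r(A)<j_r(B)$ for some $r$.
So the vectors $(j_2(B),\ldots,j_\omega(B))$ give a proper coloring with $(k+1)^{\omega-1}$ colors.
In particular, for fixed $t$, the bound of Theorem \ref{thm:strings} is tight for these graphs.

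For $\omega=2$, the graph defined by $\to$ on the bundles is essentially the construction of Pawlik et al.
Our obstruction comes from the edges missing at hidden vertices, and it disappears when these edges are added.
This suggests a weaker form of the decomposition problem, to which Theorem \ref{thm:segments} does not apply.

\begin{problem}
Can the vertices of every triangle-free segment graph be partitioned into a bounded number of sets, each inducing a graph with a homomorphism to a triangle-free overlap game graph?
\end{problem}

Theorem \ref{thm:segments} shows that the induced overlap game graphs can all be small in terms of the number of vertices.
Problem 2 of \cite{KPW15} measures them by the chromatic number instead, and we leave it undecided.

\begin{problem}
Is the chromatic number of a triangle-free segment graph bounded by a constant multiple of the largest chromatic number of its induced overlap game subgraphs?
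\end{problem}

\end{document}
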